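\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\bP}{\mathbf P}
\newcommand{\bM}{\overline{\mathcal M}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\FS}{\mathbf{FS}}
\newcommand{\FSop}{\mathbf{FS}^{\mathrm{op}}}
\newcommand{\Hy}{\mathsf{Hy}}
\newcommand{\BV}{\mathsf{BV}}
\newcommand{\pH}{{}^{\mathfrak p}\mathcal H}
\newcommand{\pD}{{}^{\mathfrak p}D}
\DeclareMathOperator{\reg}{reg}
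\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}

\title{Sharp representation stability for spaces of stable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tosteson showed that $n\mapsto H_i(\bM_{g,n}(X,\alpha),\Q)$ is an $\FSop$ module whose height is bounded by a quadratic function of $i$, $g$ and $\deg\alpha$. We prove the optimal bound $i+1$, with integer coefficients and for every projective target. Over $\Q$, when $\alpha\ne0$ or $g\geq2$, we find the optimal generation degree, bound the degrees of all syzygies, and find the optimal denominator of the generating function of Betti numbers. All of these bounds depend only on $i$. We also show that over $\Z$ or $\F_p$ the generation degree has no bound that is linear in $i$ alone.
\end{abstract}

\maketitle

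\section{Introduction}

Fix a complex projective variety $X$, a genus $g$ and a class $\alpha\in \mathrm N_1(X)$. We study the $i$th homology of the Kontsevich space $\bM_{g,n}(X,\alpha)$ as the number $n$ of markings varies. Call $(g,\alpha)$ \emph{stable} if $\alpha\neq0$ or $g\geq2$. In the two remaining cases the space is $X\times\bM_{0,n}$ or $X\times\bM_{1,n}$. Our first result describes the Betti numbers.

\begin{thm}\label{thm:betti}
Let $(g,\alpha)$ be stable and let $i\ge 0$. There are polynomials $f_j$ with $\deg f_j\leq i+2-2j$ such that
$$\dim H_i(\bM_{g,n}(X,\alpha),\Q)=\sum_{j=1}^{\lfloor i/2\rfloor+1}f_j(n)\,j^n\qquad\text{for every }n\geq1.$$
In particular, the generating function of these numbers is rational with denominator $\prod_{j=1}^{\lfloor i/2\rfloor+1}(1-jt)^{i+3-2j}$. For each $i$ there is an example in which $\deg f_j=i+2-2j$ for all $j$.
\end{thm}

So the Betti numbers for $1\le n\leq\lfloor (i+2)^2/4\rfloor$ determine those for all $n\geq1$. Tosteson \cite{T2} obtained a formula of this shape for $n\gg0$, with no bound on $\deg f_j$, and with $j$ running up to
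$$C=(13i/2+1)(i+4g+4\deg\alpha+1).$$
He derived it from his main theorem, which says that the rational homology is an $\FSop$ module of height $\leq C$. Here $\FS$ is the category of finite sets and surjections, and an $\FSop$ module over a ring $R$ is a contravariant functor from $\FS$ to $R$-modules.

\begin{defn}
Write $\bP_d$ for the projective module $S\mapsto R\,\FS(S,[d])$. A module has \emph{height $\leq h$} if it can be built from $\bP_0,\dots,\bP_h$ in finitely many steps by taking submodules, quotients and extensions. A module $M$ over $\Q$ has \emph{regularity $\leq r$}, written $\reg M\leq r$, if it has a projective resolution whose $s$th term is finitely generated in degrees $\leq r+s$ for every $s\geq0$.
\end{defn}

\begin{thm}\label{thm:main}
Let $X$ be any projective variety and let $i\geq0$.
\begin{enumerate}
\item The module $H_i(\bM_{g,\bullet}(X,\alpha),\Z)$ has height $\leq i+1$.
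\item If $(g,\alpha)$ is stable, then $H_i(\bM_{g,\bullet}(X,\alpha),\Q)$ has regularity $\leq\lfloor 3i/2\rfloor+1$.
\item If $(g,\alpha)$ is stable, then $H_i(\bM_{g,\bullet}(X,\alpha),\Q)$ is generated in degrees $\leq3\lfloor i/2\rfloor+1$ when $i\neq1$, and in degrees $\leq2$ when $i=1$.
\end{enumerate}
The bounds in (1) and (3) are attained for every $i$. Hence the bound in (2) is optimal for even $i$, and exceeds the optimal one by at most $1$ for odd $i$.
\end{thm}

By (1) and the noetherianity theorem of Sam--Snowden \cite[\S8.1]{SS}, the integral homology is a finitely generated module. The results on $S_n$ characters in \cite{T2,T3} now apply with $i+1$ in place of $C$. By (2), the rational homology is presented in degrees $\leq\lfloor3i/2\rfloor+2$.

In view of (1), one might expect (2) and (3) to hold over $\Z$. This is false, even for smooth targets.

\begin{thm}\label{thm:torsion}
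Let $p$ be a prime and let $i>4p$ be odd. There are a smooth projective variety $X$, a genus $g$ and a class $\alpha\neq0$ such that, for $R=\Z$ and for $R=\F_p$, the module $H_i(\bM_{g,\bullet}(X,\alpha),R)$ is not generated in degrees $\leq i^2/(16p)$.
\end{thm}

We do not determine the optimal regularity for odd $i\ge3$, nor whether the integral generation degree is bounded by some function of $i$ alone.

The $\FSop$ action was introduced in \cite{T1} for $X$ a point. In that case Chang-Lee, Kannan and Tosteson \cite{CKT} proved rational generation in degrees $\leq g+5i$, and Chen \cite{Chen} gave a Morse-theoretic approach to finite generation. We know of no earlier explicit bound on relations or higher syzygies, even for a point. The growth rate $(k+1)^n$ of $H_{2k}(\bM_{0,n})$ appears in \cite{ACM}.

The arguments of \cite{T1,CKT} combine a vanishing theorem with purity, a method that goes back to Arbarello--Cornalba \cite{AC}. Kontsevich spaces are singular, and for this reason \cite{T2} avoids purity. We restore it by working relative to $\bM_{g,0}(X,\alpha)$. Up to an approximation, the maps that forget all markings are pulled back from projective maps between smooth varieties, to which the decomposition theorem applies. (For an earlier use of that theorem for forgetful maps, see \cite{Pe}.) In \S\ref{sec:tails} we prove a relative vanishing theorem for curves without rational tails, whose range does not involve $g$ or $\alpha$. It reduces the bounds on height and regularity to genus $0$, which we treat in \S\ref{sec:genus0} using a resolution due to Khoroshkin--Markarian--Shadrin \cite{KMS}. Theorem \ref{thm:betti} is proved in \S\ref{sec:betti} by a sheaf-theoretic version of the generating function calculations of Getzler \cite{G2} and Manin \cite{Ma}. Theorems \ref{thm:main} and \ref{thm:torsion} are proved in \S\ref{sec:main} and \S\ref{sec:torsion}.

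\subsection{Notation and Conventions}
Moduli spaces are stacks over $\C$. Coefficients are rational unless stated otherwise, and in that case coarse spaces have the same homology. We let $\bM_{0,2}$ be a point, and we index markings by arbitrary finite sets when convenient.

We use perverse sheaves \cite{BBD}, with perverse cohomology $\pH^a$, and mixed Hodge modules \cite{Sa}. A perverse sheaf with support of dimension $e$ has no ordinary cohomology sheaves in degrees $<-e$. Direct images $R\nu_*$ do not lower weights, and they are left $t$-exact when $\nu$ is quasi-finite. Pure Hodge modules form a semisimple category. If $\pi$ is projective with smooth source, then $\pH^a(R\pi_*\Q)$ is pure of weight $a$ and $R\pi_*\Q\cong\bigoplus_a\pH^a(R\pi_*\Q)[-a]$. This last statement is the decomposition theorem.

\section{Background on $\FSop$ modules and the gluing action}

Let $\Hy(n)=H_*(\bM_{0,n+1})$, for $n\geq1$, be the hypercommutative operad \cite{G2}. We call the extra point the \emph{root} and do not count it as a marking. Gluing contracted genus $0$ curves to the markings makes $H_*(\bM_{g,\bullet}(X,\alpha))$ a graded right $\Hy$-module. The degree zero part $\Hy_0$ is the commutative operad, whose right modules are the $\FSop$ modules. This recovers the action of \cite{T1,T2}: a surjection identifying two elements acts by the \emph{doubling map}, which attaches a three-pointed $\PP^1$ at a marking. An element of $M(n)$ is \emph{decomposable} if it is a sum of images of elements of $M(n-1)$.

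The shift and the convolution of $\FSop$ modules are
$$\Sigma M(S)=M(S\sqcup *),\qquad (M\circledast N)(S)=\bigoplus_{S=A\sqcup A'}M(A)\otimes N(A').$$
As in \cite{PY}, we have $\Sigma\bP_d\cong(\bP_d\oplus\bP_{d-1})^{\oplus d}$ and $\bP_d\circledast\bP_e\cong\bP_{d+e}$. The free right $\Hy$-module on a sequence $V(m)$ of $S_m$ representations is
$$V\circ\Hy=\bigoplus_mV(m)\otimes_{S_m}\Hy^{\circledast m}.$$

\subsection{Closure properties of regularity}
Here modules are over $\Q$ and have finite dimensional values. Let $\Tor_s$ be the derived functors of the quotient by decomposables. Minimal resolutions show that $\reg M\leq r$ if and only if $\Tor_s(M)(n)=0$ for all $n>r+s$. In particular this condition passes to summands and extensions.

\begin{prop}\label{prop:closure}
\begin{enumerate}
\item We have $\reg\Sigma M\leq\reg M$ and $\reg(M\circledast N)\leq\reg M+\reg N$.
\item If $\dots\to F_1\to F_0\to M\to0$ is exact and $\reg F_s\leq r+s$ for all $s$, then $\reg M\leq r$.
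\item If $0\to M\to F^0\to\dots\to F^k\to0$ is exact and $\reg F^j\leq r-j$ for all $j$, then $\reg M\leq r$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), apply the exact functors $\Sigma$ and $\circledast$ to resolutions. The other parts follow from the hyperhomology spectral sequence for $\Tor$.
\end{proof}

Let $\Gamma$ be the category of finite pointed sets. A contravariant functor $M$ on $\Gamma$ restricts to an $\FSop$ module along $S\mapsto S_+$. Its \emph{cross effect} is the quotient module
$$\operatorname{cr}M(S)=\operatorname{coker}\Big(\bigoplus_{x\in S}M((S-x)_+)\to M(S_+)\Big),$$
where the maps are induced by sending $x$ to the base point. Pirashvili \cite{Pi} proved that $\operatorname{cr}$ is an equivalence from $\Gamma^{\rm op}$ modules to $\FSop$ modules.

\begin{prop}\label{prop:polynomial}
If $\operatorname{cr}M$ vanishes in degrees $>d$, then the restriction of $M$ to $\FSop$ has regularity $\leq d+1$.
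\end{prop}
\begin{proof}
Let $I$ be the module $\Q$ concentrated in degree $1$. The Koszul resolution for the commutative operad \cite{Fr} shows that $\reg I\leq1$. A module concentrated in degree $e$ is a sum of summands of $I^{\circledast e}$. Hence $\reg(\operatorname{cr}M)\leq d$.

Under Pirashvili's equivalence, $\bP_e$ corresponds to a summand of $\Q\Gamma(-,[e]_+)$. The restriction of the latter to $\FSop$ is $\bigoplus_{T\subseteq[e]_+}\bP_{|T|}$, which is projective and generated in degrees $\leq e+1$. So a minimal resolution of $\operatorname{cr}M$ gives the required resolution of $M$.
\end{proof}

\section{Rational tails}\label{sec:tails}

\subsection{Families of curves}
Given a family of connected nodal curves over a base $B$, put $B_0=B$, and let $B_{n+1}$ be the universal curve over $B_n$. The universal curve over $B_{n+1}$ is obtained by Knudsen's stabilization \cite{Kn}, which commutes with base change. When the family is a single curve $C$ we write $C[n]$ for $B_n$. For smooth $C$ this is the Fulton--MacPherson space. If $(g,\alpha)$ is stable and $B=\bM_{g,0}(X,\alpha)$, then $B_n=\bM_{g,n}(X,\alpha)$ by \cite{BM}.

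A point of $C[n]$ is an $n$-pointed curve built from $C$ in two steps. First insert chains of rational curves, called \emph{bridges}, at some nodes. We call the result the \emph{core}. Then attach trees of rational curves, called \emph{tails}, at some smooth points of the core. Every new component must have at least three special points. The markings are partitioned into \emph{clusters}: each tail gives one cluster, and each marking on the core is a cluster by itself. Let $\partial B_n\subseteq B_n$ be the closed locus of curves with a tail. Attaching tails makes $H_*(B_\bullet)$ a right $\Hy$-module.

Let $Y$ be the open subscheme of a Hilbert scheme that parameterizes connected nodal curves $C\subset\PP^N$ of fixed genus and degree with $H^1(C,\mathcal O(1))=0$. By the Euler sequence $H^1(C,T_{\PP^N}|_C)=0$, and this persists after adding contracted bridges and tails. Hence $Y_n$ is smooth over the stack of $n$-pointed nodal curves. So $Y_n$ is smooth, and at each point the smoothing parameters of the nodes are part of a coordinate system. The variety $Y$ has pure dimension, say $d$, and the map $\pi:Y_n\to Y$ is projective of relative dimension $n$.

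We call a family \emph{embedded} if it is pulled back along a map $\kappa:B\to Y$, for some such $Y$, where $B$ is a separated algebraic space of finite type. The following approximation, in the style of \cite{To}, allows us to consider only embedded families.

\begin{prop}\label{prop:approx}
Let $(g,\alpha)$ be stable and fix $i$. There is an embedded family with $H_i(B_\bullet,\Z)\cong H_i(\bM_{g,\bullet}(X,\alpha),\Z)$ as $\FSop$ modules.
\end{prop}
\begin{proof}
On the universal curve over $\bM_{g,0}(X,\alpha)$, a high power of $\omega\otimes\mathrm{ev}^*\mathcal O_X(3)$ is fiberwise very ample, of constant degree, and has no $H^1$. Its direct image is a vector bundle $V$. Let $B$ be the bundle of surjections $\C^{N+1}\to V$. A point of $B$ embeds its curve in $\PP^N$, so it has no automorphisms, and the family over $B$ is embedded. The maps $B_n\to\bM_{g,n}(X,\alpha)$ commute with gluing. They are bundles whose fiber is $2(N+1-\operatorname{rk}V)$-connected, so it suffices to take $N$ large.
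\end{proof}

\subsection{The divisor of tails}
For $S\subseteq[n]$ with $|S|\geq2$, let $D_S\subset Y_n$ be the locus where a node cuts off part or all of a tail, carrying exactly the markings $S$. This node is unique by stability. So the $D_S$ are smooth, and $\partial Y_n=\bigcup D_S$ has simple normal crossings. An intersection $D_\cN=\bigcap_{S\in\cN}D_S$ is empty unless $\cN$ is \emph{nested}, meaning that any two members are disjoint or comparable. A nested collection is a forest with leaves $[n]$, and gluing gives an isomorphism
\begin{equation}\label{eq:strata}
D_\cN\cong Y_m\times\prod_{S\in\cN}\bM_{0,\operatorname{in}(S)+1}.
\end{equation}
Here $m$ is the number of trees, including isolated leaves, and $\operatorname{in}(S)$ is the number of children of $S$.

\subsection{A vanishing theorem}
Write $u:Y_n-\partial Y_n\to Y$ for the restriction of $\pi$, and $U_n(C)$ for its fiber over $C$. Let $\Bbbk$ be any field.

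\begin{lem}\label{lem:affine}
If $C$ has $v$ irreducible components, then $H^a(U_n(C),\Bbbk)=0$ for $a>n+v$.
\end{lem}
\begin{proof}
Choose a set $A$ consisting of one smooth point on each component of $C$. Let $V_n\subseteq U_n(C)$ be the open set where no marking lies in $A$. Then $V_{n+1}$ is obtained from the universal curve over $V_n$ by deleting the $n+v$ sections given by the markings and by $A$. Since there are no tails, every bridge carries a marking. So these sections meet every component of every fiber, and their sum is relatively ample. Hence $V_{n+1}\to V_n$ is affine. By induction $V_n$ is affine of dimension $n$, so it has no cohomology above degree $n$.

Stratify $U_n(C)$ by recording which markings lie at which points of $A$. As there are no tails, the number $s$ of such markings is at most $v$. The corresponding stratum is isomorphic to $V_{n-s}$, and along it $U_n(C)$ is locally the product of the stratum with $\C^s$. By the Thom isomorphism, the cohomology in degree $a$ with supports in the stratum is $H^{a-2s}(V_{n-s},\Bbbk)$. This vanishes for $a>n+s$.
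\end{proof}

\begin{prop}\label{prop:vanishing}
We have $\pH^a(Ru_!\Bbbk)=0$ for $a<d+n-1$. For every embedded family,
$$H_q(B_n,\partial B_n;\Z)=0\qquad\text{for }q<n-1.$$
\end{prop}
\begin{proof}
We first compute the stalks of $Ru_*\Bbbk$. Let $z\in Y_n$, and let $\cN$ consist of the sets $S$ with $z\in D_S$. Choose a set $T$ containing one marking from each cluster of $z$. The forgetful map $Y_n\to Y_T$ restricts on $D_\cN$ to the projection in \eqref{eq:strata}, which is a submersion. So coordinates on $Y_T$, together with equations for the $D_S$, extend to coordinates at $z$. Thus near $z$ the pair $(Y_n,\partial Y_n)$ is, over $Y$, the product of an open subset of $Y_T$ with a polydisc and some of its coordinate hyperplanes. It follows that the derived direct image of $\Bbbk$ from $Y_n-\partial Y_n$ to $Y_n$ commutes with restriction to the fibers of $\pi$. By proper base change, the stalk of $R^au_*\Bbbk$ at $C$ is $H^a(U_n(C),\Bbbk)$.

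If this stalk is nonzero, then $C$ has at least $a-n$ components by Lemma \ref{lem:affine}. Being connected, it has at least $a-n-1$ nodes. So the support of $R^au_*\Bbbk$ has codimension at least $a-n-1$ in $Y$. This says that $Ru_*\Bbbk[d+n+1]\in\pD^{\leq0}$. The source of $u$ is smooth of dimension $d+n$, so Verdier duality gives $Ru_!\Bbbk[d+n-1]\in\pD^{\geq0}$, which is the first claim.

In particular $R^qu_!\Bbbk=0$ for $q<n-1$. Therefore $H^q(B_n,\partial B_n;\Bbbk)=H^q(B,\kappa^*Ru_!\Bbbk)$ vanishes in this range, for every field $\Bbbk$. The integral homology groups are finitely generated, so they vanish too.
\end{proof}

\subsection{Purity}
Let $M=H_*(B_\bullet,\Q)$ for an embedded family. As a graded right $\Hy$-module, $M$ has a minimal free resolution
\begin{equation}\label{eq:resolution}
\dots\to T_1\circ\Hy\to T_0\circ\Hy\to M\to0.
\end{equation}
Write $T_{s,q}(n)$ for the part of $T_s(n)$ in homological degree $q$.

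\begin{prop}\label{prop:purity}
The space $T_{s,q}(n)$ is finite dimensional, and it vanishes for $n>s+q+1$.
\end{prop}
\begin{proof}
The space $T_s(n)$ is the $s$th homology of the operadic bar complex of $M$ \cite[\S4]{Fr}. The $s$th term of this complex is
$$\bigoplus_{\cN\text{ nested},\ |\cN|=s}M(m)\otimes\bigotimes_{S\in\cN}\Hy(\operatorname{in}(S)),$$
and its differential is the signed sum of the compositions that remove one member of $\cN$. Put $K^s=\bigoplus_{|\cN|=s}R\pi_*\Q_{D_\cN}$. By \eqref{eq:strata} and proper base change, the degree $q$ part of the bar complex is dual to $H^q(B,\kappa^*K^\bullet)$, whose differential is the signed sum of restriction maps. We must show that this complex is exact at position $s$ when $s+q<n-1$.

The weight spectral sequence of the normal crossings divisor $\partial Y_n$ is a spectral sequence of mixed Hodge modules on $Y$,
$$E_1^{s,a}=\pH^a(K^s)\implies\pH^{s+a}(Ru_!\Q).$$
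Since $E_1^{s,a}$ is pure of weight $a$, it degenerates at $E_2$. By Proposition \ref{prop:vanishing}, the complex $\pH^a(K^\bullet)$ is exact at position $s$ when $s+a<d+n-1$. It is a complex in a semisimple category, so it stays exact there after applying any additive functor.

Now filter $H^q(B,\kappa^*K^\bullet)$ by the perverse truncations of the $K^s$ on $Y$. By the decomposition theorem, the graded pieces are the complexes
$$H^{q-a}\big(B,\kappa^*\,\pH^a(K^\bullet)\big).$$
These vanish unless $a\leq q+d$. If $a\leq q+d$ and $s+q<n-1$, then $s+a<d+n-1$. So every graded piece is exact at position $s$.
\end{proof}

\section{The $\FSop$ modules of genus $0$ curves}\label{sec:genus0}

By Keel \cite{Ke}, the integral cohomology of $\bM_{0,n+1}$ is torsion free and is generated as a ring by boundary divisors. We write $\Hy_{2k}$ for the $\FSop$ module $H_{2k}(\bM_{0,\bullet+1})$.

\subsection{Height and regularity}

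\begin{prop}\label{prop:height0}
Over $\Z$, the module $\Hy_{2k}$ embeds in a finite sum of modules $\bP_e$ with $e\leq k+1$.
\end{prop}
\begin{proof}
We have $\Hy_0=\bP_1$, so let $k\geq1$. For $\emptyset\neq S\subsetneq[n]$, let $\delta_S\in H^2(\bM_{0,n+1},\Z)$ be the boundary divisor cutting off $S$ if $|S|\geq2$, and let $\delta_{\{x\}}=-\psi_x$. Under the doubling map of a surjection $f$, the class $\delta_S$ pulls back to $\delta_{S'}$ if $S=f^{-1}(S')$. It pulls back to $0$ if $S$ is not a union of fibers of $f$. Therefore, if $A_1,\dots,A_k$ are nonempty proper subsets of $[e]$ that separate its points, then
$$z\longmapsto\sum_{\phi:[n]\twoheadrightarrow[e]}\big\langle\delta_{\phi^{-1}A_1}\cdots\delta_{\phi^{-1}A_k},z\big\rangle\,\phi$$
is a map of modules $\Hy_{2k}\to\bP_e$. A nonzero product of $k$ boundary divisors comes from a nested collection, which cuts $[n]$ into at most $k+1$ pieces. By Keel's theorem, the maps with $e\leq k+1$ are jointly injective.
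\end{proof}

\begin{prop}\label{prop:reg0}
Over $\Q$, we have $\reg\Hy_{2k}\leq3k+1$.
\end{prop}
\begin{proof}
Let $\BV$ be the Batalin--Vilkovisky operad, generated by a commutative product and an operator $\Delta$ of degree $1$. We claim that its degree $j$ part satisfies $\reg\BV_j\leq2j+1$. For $j=0$ we have $\BV_0=\bP_1$. For $j>0$, extend $\BV_j$ to $\Gamma^{\rm op}$ by letting $f:S_+\to T_+$ act by
$$f^*\mu=\Big(\prod_{f(s)=+}x_s\Big)\cdot\mu\Big(\big(\textstyle\prod_{f(s)=t}x_s\big)_{t\in T}\Big),$$
where an empty product is a unit $1$ with $\Delta1=0$. By \cite{G1}, the operad $\BV$ is spanned by products of Lie monomials in the $x_s$ and $\Delta x_s$, where the bracket has degree $1$. A factor of degree $e\geq1$ involves at most $e+1\leq2e$ variables. So a monomial of degree $j$ in more than $2j$ variables has some $x_s$ as a factor, and it vanishes in the cross effect. The claim follows from Proposition \ref{prop:polynomial}.

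Let $\mathsf F$ be obtained from $\BV$ by freely adjoining unary operations $\varphi_e$ of degree $2e$, for $e\geq1$. Give it the differential $\partial$ that vanishes on $\BV$ and is determined by
$$\exp(-\varphi(z))\,\partial\,\exp(\varphi(z))=\partial+z\Delta,\qquad\varphi(z)=\sum\varphi_ez^e.$$
The main theorem of \cite[\S1]{KMS} gives a quasi-isomorphism of operads $\Hy\to\mathsf F$. It sends the product to the product, and its image consists of rational combinations of composites of the product and the $\varphi_e$.

Let $\mathsf F^{k,j}$ be spanned by the monomials with $j$ copies of $\Delta$ in which the indices of the $\varphi$'s sum to $k-j$. The differential preserves $k$ and raises $j$ by one. So we get an exact sequence of $\FSop$ modules
$$0\to\Hy_{2k}\to\mathsf F^{k,0}\to\mathsf F^{k,1}\to\dots\to\mathsf F^{k,k}\to0.$$
The operad $\mathsf F$ is a sum over rooted trees with vertices labelled by $\BV$, the identity allowed, and internal edges labelled by the $\varphi_e$. Doubling a leaf changes only the label of the adjacent vertex. Group the terms by the tree that remains after deleting the leaves. This writes $\mathsf F^{k,j}$ as a finite sum of coinvariants, under finite groups, of convolutions of modules $\Sigma^{m_v}\BV_{j_v}$, one for each vertex $v$. Here $m_v$ is the number of internal edges entering $v$, we have $\sum j_v=j$, and there are at most $k-j+1$ vertices. Hence
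$$\reg\mathsf F^{k,j}\leq2j+(k-j+1)\leq3k+1-j,$$
and Proposition \ref{prop:closure}(3) applies.
\end{proof}

\subsection{Regions of trees}\label{subsec:regions}
A stable tree with $n$ legs defines a class in $H_{2k}(\bM_{0,n})$, where $k=\sum_v(\val(v)-3)$. These classes span, and their linear relations are spanned by the following WDVV relations \cite{KM,G2}. Choose a tree, a vertex $v$, and four half-edges $a,b,c,d$ at $v$. Then the sum of the splittings of $v$ that separate $ab$ from $cd$ equals the sum of those that separate $ac$ from $bd$.

A \emph{region} of a tree is a connected component of the complement of the vertices of valence $\geq4$, in the geometric realization of the tree with its legs. The number of regions is
\begin{equation}\label{eq:regions}
1+\sum_{\val(v)\geq4}(\val(v)-1)\leq3k+1,
\end{equation}
with equality exactly when all valences are $\leq4$. The trivalent vertices inside a region can be rearranged without changing the class. So if the tree is rooted or $k\geq1$, and some region contains two markings, then the class is decomposable.

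\begin{prop}\label{prop:generator}
For $k\geq1$, the group $H_{2k}(\bM_{0,3k+1})$ is not spanned by decomposable classes.
\end{prop}
\begin{proof}
Set $\lambda(\tau)=1$ if no region of the tree $\tau$ contains two markings, and $\lambda(\tau)=0$ otherwise. By \eqref{eq:regions}, if $\lambda(\tau)=1$ then all valences are $\leq4$ and every region contains exactly one marking. We check that $\lambda$ respects the relations at a vertex $v$.

If $\val(v)=4$, the two sides have the same regions. If $\val(v)\geq6$, every term has a vertex of valence $\geq5$, or else its new edge is a region without markings. So $\lambda$ vanishes on all terms. If $\val(v)=5$, the relation is
$$\tau_{ab}+\tau_{cd}=\tau_{ac}+\tau_{bd},$$
where $\tau_{xy}$ merges the regions at the half-edges $x$ and $y$. Suppose that $\lambda$ is nonzero on some term. Then the region at one half-edge $e$ of $v$ has no marking, and every other region has exactly one. So $\lambda(\tau_{xy})=1$ exactly when $e\in\{x,y\}$, and the two sides agree.

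Thus $\lambda$ is a linear form on homology, and it kills decomposable classes. It is nonzero on a tree in which a region with one marking is adjacent to $k$ four-valent vertices, each carrying three markings.
\end{proof}

\section{Betti numbers}\label{sec:betti}

For a map $h:W\to Z$ with $W$ smooth, let $[W]$ be the class of $Rh_*\Q$ in the rational Grothendieck group of mixed Hodge modules on $Z$. Let $\LL$ be the class of $\Q(-1)$. If $W'\subset W$ is smooth and closed of codimension $e$, then the Gysin triangle gives
\begin{equation}\label{eq:gysin}
[W]=[W-W']+\LL^e[W'].
\end{equation}

\subsection{Smooth curves}
Let $Z$ be smooth. The classes of admissible variations of mixed Hodge structure on $Z$ form a ring graded by weight, and $[W]$ is multiplicative for fiber products of topologically locally trivial families. Assign degree $1$ to $t$ and degree $2$ to $e^t$. Let $\cR$ be the ring of formal sums $\sum_{w\geq0}a_w$, where $a_w$ is a polynomial in $t$ and $e^t$ of degree $\leq w$ with coefficients of weight $w$.

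Let $A\to Z$ be the complement of a finite \'etale divisor in a smooth proper family of connected curves, and let $A[n]\to Z$ be its relative Fulton--MacPherson space. Put $c=[A]$ and $\Phi_A=\sum_{n\geq0}[A[n]]\,t^n/n!$. Note that $c-1$ has weights $\geq1$.

\begin{lem}\label{lem:FM}
We have $\Phi_A=\exp(c(t+\eta))$, where $\eta$ is the unique series divisible by $\LL$ that satisfies
\begin{equation}\label{eq:eta}
\eta=\zeta+\sum_{m\geq2}\frac{(-\LL)^{m-1}}{m}(t+\zeta)^m,\qquad\zeta=\LL(e^te^\eta-1-t).
\end{equation}
Moreover $\Phi_A\in e^t\cR$.
\end{lem}
\begin{proof}
Define $\zeta=\LL\sum_{n\geq2}[\bM_{0,n+1}]\,t^n/n!$, and define $\eta$ by
$$t+\eta=\LL^{-1}\log(1+\LL(t+\zeta)).$$
This is the first equation in \eqref{eq:eta}. By \eqref{eq:gysin}, we have $[\operatorname{Conf}_m(A)]=\prod_{j=0}^{m-1}(c-j\LL)$. The locus in $A[n]$ with given clusters $S_1,\dots,S_m$ is $\operatorname{Conf}_m(A)\times\prod_l\bM_{0,|S_l|+1}$. Its codimension is the number of clusters of size $\geq2$. Therefore
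$$\Phi_A=\sum_m[\operatorname{Conf}_m(A)]\frac{(t+\zeta)^m}{m!}=\exp(c(t+\eta)).$$
For the affine line we have $c=1$, and $A[n]$ retracts onto $\bM_{0,n+1}$ for $n\geq1$. This gives the second equation in \eqref{eq:eta}. Together they are a form of the functional equation of \cite{G2,Ma}.

The equations determine $\eta$ recursively in powers of $\LL$. The ring $\cR$ contains $\LL$, $\LL t$ and $\LL e^t$, and it contains $\LL^{m-1}t^a$ whenever $m\geq2$ and $a\leq m$. So $\eta\in\cR$ by induction. Finally $\Phi_A=e^t\exp\big(\eta+(c-1)(t+\eta)\big)$, and the argument of this exponential lies in $\cR$ and has positive weights.
\end{proof}

\subsection{Multiplicities in the decomposition theorem}
For $\pi:Y_n\to Y$, write
\begin{equation}\label{eq:decomposition}
R\pi_*\Q\cong\bigoplus_\cS\cS[-\wt\cS]^{\oplus m_\cS(n)},
\end{equation}
where $\cS$ ranges over the simple Hodge modules on $Y$. The \emph{level} of $\cS$ is $\wt\cS-\dim\supp\cS$. Let $\mathcal E_i\subset\Q[[t]]$ be the span of $1$ and the series $t^ae^{jt}$ with $j\geq1$ and $a+2j\leq i+2$.

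\begin{prop}\label{prop:multiplicity}
If $\cS$ has level $\leq i$, then $\sum_nm_\cS(n)\,t^n/n!\in\mathcal E_i$.
\end{prop}
\begin{proof}
A \emph{shape} consists of a curve $C\in Y$, a number of bridges at each node of $C$, and an ordered list of $r$ distinct components of the resulting core that includes every bridge. Shapes are parameterized by a disjoint union of smooth connected varieties $Z$. Each map $\nu:Z\to Y$ is finite \'etale over a component of the locus of curves with a given number of nodes. Let $b$ be the number of nodes of the core. Then $r\leq b+1$, and there are finitely many $Z$ for each $b$.

We attach a family $Q_l(S)\to Z$ to the $l$th listed component and a nonempty set $S$. If the component comes from $C$, let $A_l\to Z$ be the family of these components with their nodes removed, and put $Q_l(S)=A_l[S]$. If it is a bridge, let $A_l\to Z$ be the form of $\mathbb G_m$ twisted by the double cover that orders its two ends, and put $Q_l(S)=A_l[S]/A_l$. In the second case, the position of one marking gives $A_l[S]\cong A_l\times_ZQ_l(S)$. So the series $\Psi_l=\sum_{n\geq1}[Q_l(n)]\,t^n/n!$ equals $\Phi_{A_l}-1$ or $(\Phi_{A_l}-1)/[A_l]$. By Lemma \ref{lem:FM}, it is the sum of an element of $e^t\cR$ and an element of $\cR$ independent of $t$.

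For a surjection $\phi:[n]\to[r]$, consider the fiber product of the $Q_l(\phi^{-1}(l))$ over $Z$. It parameterizes the points of $Y_n$ whose core has the given shape and whose markings lie over the listed components as prescribed by $\phi$. This locus is smooth of codimension $b$, since it is cut out locally by the smoothing parameters of the nodes of the core. Such loci stratify $Y_n$, and each point is counted once for each of the $r!$ orderings of its list. By \eqref{eq:gysin},
\begin{equation}\label{eq:shapes}
\sum_n[Y_n]\frac{t^n}{n!}=\sum_Z\frac1{r!}\,R\nu_*\big(\LL^b\,\Psi_1\cdots\Psi_r\big).
\end{equation}
The weight $w$ part of $\LL^b\Psi_1\cdots\Psi_r$ vanishes unless $w\geq2b$. It has degree at most $w-2b+2r\leq w+2$, and each of its nonconstant monomials is divisible by $e^t$. So it is a combination of pure variations of weight $w$ with coefficients in $\mathcal E_w$.

Let $\mathcal V$ be such a variation, placed in degree $0$. Since $\nu$ is quasi-finite, $\pH^a(R\nu_*\mathcal V)$ vanishes for $a<\dim Z$. It has weights $\geq w+a$, and its support has dimension $\leq\dim Z$. So all of its composition factors have level $\geq w$. Hence only weights $w\leq i$ contribute to the coefficient of $[\cS]$ on the right of \eqref{eq:shapes}. The coefficient on the left is $(-1)^{\wt\cS}\sum_nm_\cS(n)\,t^n/n!$.
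\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:betti}]
By Proposition \ref{prop:approx}, it suffices to prove the formula for an embedded family. By \eqref{eq:decomposition} and proper base change,
$$\dim H^i(B_n)=\sum_\cS m_\cS(n)\dim H^{i-\wt\cS}(B,\kappa^*\cS).$$
Only modules of level $\leq i$ contribute. The sum is finite for each $n$, and $\mathcal E_i$ is finite dimensional, hence $t$-adically closed. So Proposition \ref{prop:multiplicity} gives $\sum_n\dim H^i(B_n)\,t^n/n!\in\mathcal E_i$. The series $t^ae^{jt}$ corresponds to the sequence $n(n-1)\cdots(n-a+1)j^{n-a}$, and the constant affects only $n=0$. This proves the formula.

For sharpness, let $X=C$ be a smooth curve of genus $g$ and let $\alpha=[C]$, so that $\bM_{g,n}(X,\alpha)=C[n]$. Record weights by a variable $y$, so that $\LL=y^2$ and $c=1-2gy+y^2$. By Lemma \ref{lem:FM}, the terms of $\Phi_C$ whose degree is two more than their weight sum to
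$$e^t\exp(\bar\eta-2gyt),\qquad\text{where }\bar\eta=y^2e^te^{\bar\eta}-y^2t^2/2.$$
Put $a=i+2-2j$. The coefficient of $y^it^ae^{jt}$ is a polynomial in $g$. Its leading term is $(-2g)^a/a!$ times the coefficient of $x^{j-1}$ in $e^{T(x)}$, where $T=xe^T$. The latter coefficient is positive. So for large $g$ we have $\deg f_j=i+2-2j$ for all $j$.
\end{proof}

\begin{rmk}
The range $n\geq1$ is also optimal. For $g\geq3$ and $n\geq1$, the description of $H^2$ in \cite{AC} gives $\dim H_2(\bM_{g,n})=(g+1)2^{n-1}+1$. When $g$ is even, this expression is not an integer at $n=0$.
\end{rmk}

\section{The $\FSop$ module $H_i(\bM_{g,\bullet}(X,\alpha))$}\label{sec:main}

In the next three propositions, $B$ is the base of an embedded family.

\begin{prop}\label{prop:height}
The module $H_i(B_\bullet,\Z)$ has height $\leq i+1$.
\end{prop}
\begin{proof}
We use integer coefficients. Let $F_m\subseteq B_n$ be the closed locus of curves with at most $m$ clusters. Attaching genus $0$ curves at the markings preserves the number of clusters. So the exact sequences of the pairs $(F_m,F_{m-1})$ are sequences of $\FSop$ modules. Consider the gluing map
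$$\bigsqcup_{\{S_1,\dots,S_m\}}(B_m,\partial B_m)\times\prod_l\bM_{0,|S_l|+1}\longrightarrow(F_m,F_{m-1}),$$
where the union is over the partitions of $[n]$ into $m$ blocks. It is proper, and it is a homeomorphism on the complements of the subspaces. By excision and the K\"unneth formula,
$$H_i(F_m,F_{m-1})\cong\bigoplus_{q+2k=i}H_q(B_m,\partial B_m)\otimes_{S_m}(\Hy^{\circledast m})_{2k}.$$
By Proposition \ref{prop:vanishing}, only terms with $m\leq q+1$ occur. By Proposition \ref{prop:height0}, and because all the groups involved are free abelian, $(\Hy^{\circledast m})_{2k}$ embeds in a finite sum of modules $\bP_e$ with $e\leq m+k\leq i+1$. So $H_i(F_m,F_{m-1})$ has height $\leq i+1$, and it vanishes for $m>i+1$. The exact sequences finish the proof.
\end{proof}

\begin{prop}\label{prop:reg}
We have $\reg H_i(B_\bullet,\Q)\leq\lfloor3i/2\rfloor+1$.
\end{prop}
\begin{proof}
Take the part of \eqref{eq:resolution} in homological degree $i$. Its $s$th term is
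$$\bigoplus_{q+2k=i}\ \bigoplus_{m\leq s+q+1}T_{s,q}(m)\otimes_{S_m}(\Hy^{\circledast m})_{2k}$$
by Proposition \ref{prop:purity}. By Propositions \ref{prop:reg0} and \ref{prop:closure}(1), each summand has regularity at most
$$m+3k\leq s+1+q+3k\leq s+1+\lfloor3i/2\rfloor.$$
Now apply Proposition \ref{prop:closure}(2).
\end{proof}

For odd $i$ the resulting bound on generators can be lowered by one.

\begin{prop}\label{prop:odd}
For $k\geq1$, every class in $H_{2k+1}(B_{3k+2},\Q)$ is decomposable.
\end{prop}
\begin{proof}
By Proposition \ref{prop:purity}, this group is spanned by classes $\gamma(\mu_1,\dots,\mu_m)$, where $\gamma\in H_q(B_m)$, the degree $q$ is odd, $m\leq q+1$, and the $\mu_l$ are rooted trees. By \eqref{eq:regions}, the trees have at most
$$m+\tfrac32(2k+1-q)\leq3k+2-\tfrac12(q-1)$$
regions in total. We may assume that no region contains two markings. Then $q=1$ and $m=2$, all valences are $\leq4$, and every region contains exactly one marking. Write trivalent vertices as products and four-valent vertices as symmetric brackets $(a,b,c)$. Our class is then $\gamma(xv,yv')$, where $x,y$ are markings and $v,v'$ are possibly empty products of brackets. We write $\equiv$ for equality modulo decomposables.

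We first find an identity in $H_1(B_3)$. A $1$ in a slot will mean that the marking is forgotten. The operators sending $\beta(x,y,z)$ to $\beta(xy,1,z)$ and to $\beta(xz,y,1)$ are commuting idempotents $\epsilon,\epsilon'$ of rank $\dim H_1(B_2)$. Their product has rank $\dim H_1(B_1)$. By the proof of Theorem \ref{thm:betti}, the function $\dim H_1(B_n)$ is a polynomial of degree $\leq1$ for $n\geq1$. So $(1-\epsilon)(1-\epsilon')$ has rank $0$. Applying it to $\gamma(x,yz)$ gives
\begin{equation}\label{eq:linear}
\gamma(x,yz)=\gamma(xy,z)+\gamma(xz,y)-\gamma(xyz,1).
\end{equation}
Forgetting $x$ gives
\begin{equation}\label{eq:skew}
\gamma(y,z)+\gamma(z,y)=\gamma(1,yz)+\gamma(yz,1).
\end{equation}
We also have the WDVV relation
\begin{equation}\label{eq:wdvv}
(ab,c,d)+(a,b,d)\,c=(a,bc,d)+a\,(b,c,d).
\end{equation}

By \eqref{eq:linear}, we have $\gamma(xv,yv')\equiv\gamma(xvv',y)$. Next suppose that $a$ is a product of brackets and that each of $b,c,d$ has a marking as a factor. Multiplying \eqref{eq:wdvv} by $x$ gives $x\,(ab,c,d)\equiv xa\,(b,c,d)$. Using this repeatedly, we reduce to a class $\theta=\gamma(xv,y)$ in which $v$ is a product of $k$ brackets whose entries are single markings.

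Let $(a,b,d)$ be one of these brackets. By \eqref{eq:wdvv} with $c=x$, the transposition $(x\,a)$ fixes $\theta$ modulo decomposables. By \eqref{eq:skew} and \eqref{eq:linear},
$$\gamma(xv,y)\equiv-\gamma(y,xv)\equiv-\gamma(yv,x),$$
so $(x\,y)$ negates $\theta$. The product of these two transpositions has order $3$ and negates $\theta$. Hence $\theta\equiv-\theta$, and so $\theta\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For stable $(g,\alpha)$, the upper bounds follow from Propositions \ref{prop:approx}, \ref{prop:height}, \ref{prop:reg} and \ref{prop:odd}.

Next we prove (1) in the unstable cases. By the K\"unneth formula we may assume that $X$ is a point. For $g=0$, forgetting the root shows that $H_{2k}(\bM_{0,\bullet},\Z)$ is a quotient of the part of $\Hy_{2k}$ in degrees $\geq3$, so Proposition \ref{prop:height0} applies. For $g=1$, the proof of Proposition \ref{prop:height} applies once we know the vanishing of relative homology. Every component of a stable genus one curve without rational tails carries a marking. As in Lemma \ref{lem:affine}, the forgetful map $u$ from the locus of such curves to $\bM_{1,1}$ is affine. Its source is smooth of dimension $n$, so Artin vanishing gives $Ru_!\Bbbk[n]\in\pD^{\geq0}$. Its target is a curve, so $R^qu_!\Bbbk=0$ for $q<n-1$, as required.

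It remains to prove sharpness. Let $E$ be an elliptic curve, so that $\bM_{1,n}(E,[E])=E[n]$. The rational homology $H_i(E[n])$ surjects onto $H_i(E^n)\supseteq\bigwedge^i\Q^n$. For $n>i$ this contains the Specht module of shape $(n-i,1^i)$, which has $i+1$ rows. By Young's rule, a module of height $\leq h$ involves only shapes with at most $h$ rows. So (1) is sharp, even over $\Q$. A module finitely generated in degrees $\leq h$ has height $\leq h$, so this also shows that (3) is sharp for $i\leq1$.

Finally let $k\geq1$, and take $X=\PP^1\times E$, $g=0$ and $\alpha=[\PP^1\times\mathrm{pt}]$. The moduli space is $\PP^1[n]\times E$, so $H_{2k}(\PP^1[\bullet])$ is a summand of both $H_{2k}$ and $H_{2k+1}$. For $n\geq3$, the maps $\PP^1[n]\to\bM_{0,n}$ commute with doubling and are surjective on rational homology. By Proposition \ref{prop:generator}, a generator in degree $3k+1$ is needed.
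\end{proof}

\section{Torsion classes}\label{sec:torsion}

Fix a prime $p$, an integer $k\geq1$ and an odd integer $a\geq1$, and put $i=a+2pk$. Let $G=\mu_p$ act on $\PP^1$ by rotation. Form a nodal $G$-curve $C=C_0\cup\dots\cup C_k$ from copies of $\PP^1$ as follows: for each $l\geq1$, glue a free orbit in $C_l$ equivariantly to a free orbit in $C_0$, using distinct orbits in $C_0$. Every component contains a fixed point of $G$, and no node is fixed.

We will show that the equivariant homology $H_i^G(C[\bullet])$ needs a generator of large degree. Then we will realize it as a quotient of the homology of a Kontsevich space.

\subsection{Equivariant classes}
Plumbing gives a $G$-equivariant deformation of $C$ over a polydisc $\D$, with one coordinate $t_e$ for each of the $pk$ nodes. The group permutes these coordinates. As in \S\ref{sec:tails}, the space $\D_n$ is a complex manifold on which the smoothing parameters of the nodes are part of a coordinate system. Since $\D_n\to\D$ is proper, for each $n$ the inclusion $C[n]\subset\D_n$ is a homology isomorphism once $\D$ is small enough.

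For $1\leq l\leq k$ and $S\subseteq[n]$, define $Z_l(S)\subset\D_n$ as the closure of the following locus: the $p$ nodes of $C_l$ are not smoothed, the markings are distinct smooth points, and exactly those in $S$ lie on $C_l$. At any point of $Z_l(S)$, there are $p$ nodes, one over each node of $C_l$, that cut off a subcurve with markings $S$. They are unique, since a marking lies over each bridge. So $Z_l(S)$ is a $G$-invariant submanifold, cut out locally by their smoothing parameters. Let $\delta_l(S)\in H_G^{2p}(\D_n,\F_p)$ be its class. For $\phi:[n]\to\{0,\dots,k\}$ put $\delta_\phi=\prod_{l=1}^k\delta_l(\phi^{-1}(l))$. We need three properties.
\begin{enumerate}
\item[(a)] Under the doubling map of a surjection $f$, the class $\delta_l(S)$ pulls back to $\delta_l(S')$ if $S=f^{-1}(S')$, and to $0$ if $S$ is not a union of fibers. Indeed, the doubling map is transverse to $Z_l(S)$.
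\item[(b)] For $T\subseteq[n]$, the pullback of $\delta_l(T)$ along the forgetful map $\D_n\to\D_T$ is $\sum_{S\supseteq T}\delta_l(S)$. Indeed, the preimage of $Z_l(T)$ is the union of these $Z_l(S)$, and the map is a submersion at a general point of each.
\item[(c)] We have $\delta_l(S)\delta_{l'}(S')=0$ if $l\neq l'$ and $S\cap S'\neq\emptyset$, because $C_l$ and $C_{l'}$ are disjoint.
\end{enumerate}

Let $\xi$ generate $H^a(G,\F_p)$. Since $a$ is odd, $\xi$ pairs nontrivially with $H_a(G,\Z)=\Z/p$. For $R=\Z$ or $\F_p$, property (a) shows that
$$\Theta_n:H_i^G(C[n],R)\to\F_p\big[\{0,\dots,k\}^{[n]}\big],\qquad z\mapsto\sum_\phi\langle\xi\delta_\phi,z\rangle\,\phi,$$
defines a map of $\FSop$ modules.

\begin{lem}\label{lem:small}
If $2n<k(a+2p)$, then $\Theta_n=0$.
\end{lem}
\begin{proof}
We first show that $\xi\delta_l(T)$ vanishes on $C[T]$ when $2|T|<a+2p$. Let $F\subset C[T]$ be the fixed locus. The group acts freely on its complement, so $H^j_G(C[T],F;\F_p)=0$ for $j>2|T|$. It therefore suffices to show that $\delta_l(T)$ restricts to zero on $F$.

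At a point of $F$ no marking lies over a node, so there are no bridges. Near a connected component of $F$, the submanifold $Z_l(T)$ is then either empty or the transverse zero locus of the $p$ functions $t_e$ with $e\in C_l$. These functions form an equivariant map to the regular representation of $G$. That representation has a trivial summand, so its Euler class is zero. This proves the claim.

Now let $T_1,\dots,T_k\subseteq[n]$ be disjoint. Some $T_l$ has $2|T_l|<a+2p$. Multiply $\xi$ by the pullbacks of $\delta_1(T_1),\dots,\delta_k(T_k)$. By (b) and (c), we obtain
$$\sum_{\phi\,:\ T_l\subseteq\phi^{-1}(l)\text{ for all }l\geq1}\xi\delta_\phi=0\qquad\text{on }C[n].$$
By descending induction on $\sum_{l\geq1}|\phi^{-1}(l)|$, every $\xi\delta_\phi$ vanishes on $C[n]$.
\end{proof}

\begin{lem}\label{lem:large}
For $n$ sufficiently large, $\Theta_n\neq0$.
\end{lem}
\begin{proof}
It suffices to treat $R=\Z$. Remove the nodes from the family of curves over $\D$, and let $W$ be the $n$th fiber power of the result. Its fiber over $0$ is a submanifold $W_0=\bigsqcup_\phi W_\phi$ of codimension $pk$, where $W_\phi$ is a product of punctured components of $C$. The preimage $\widetilde W\subset\D_n$ of $W$ is open, and on it $\delta_\phi$ is the pullback of the class of $W_\phi$. The map $\widetilde W\to W$ is a proper map of degree one between complex manifolds, so it is surjective on equivariant homology. Consider the Gysin sequence
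$$H_i^G(W,\Z)\to\bigoplus_\phi H_a^G(W_\phi,\Z)\xrightarrow{\ \partial\ }H_{i-1}^G(W-W_0,\Z).$$
It suffices to find $(z_\phi)\in\ker\partial$ with $\langle\xi,z_\phi\rangle\neq0$ for some $\phi$.

Each $W_\phi$ contains a fixed point. These points give a subgroup $(\Z/p)^{(k+1)^n}$ of the middle term, on which the pairings with $\xi$ are jointly injective.

Over each coordinate stratum of $\D-\{0\}$, the space $W$ is a fiber bundle with fiber $A^n$, for a surface $A$ of finite type. This surface has at most $k$ connected components, because smoothing any node joins $C_0$ to some $C_l$. For $j\leq i$, the K\"unneth formula shows that $H_j(A^n,\Z)$ is generated by $O(n^ik^n)$ elements. The Serre and Gysin sequences, followed by the spectral sequence of the Borel construction, give the same bound for $H^G_{i-1}(W-W_0,\Z)$. This bound does not depend on the radius of $\D$. So for large $n$, the map $\partial$ is not injective on our subgroup.
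\end{proof}

\subsection{Construction of the target}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
Put $k=\lceil i/(4p)\rceil$ and $a=i-2pk$. Then $a$ is odd and $a+2p>i/2>2p$. So $a\geq1$ and $k(a+2p)/2>i^2/(16p)$. By Lemmas \ref{lem:small} and \ref{lem:large}, the module $H_i^G(C[\bullet],R)$ is not generated in degrees $\leq i^2/(16p)$.

Embed $C$ equivariantly in a projective space, with normal bundle $\mathcal V$. Choose a $G$-invariant finite set $P$ of smooth points of $C$, with so many points on each component that $H^0(C,\mathcal V(-P))=0$. Let $V$ be the blowup of the projective space at $P$. The strict transform of $C$ has normal bundle $\mathcal V(-P)$, so it is an isolated point of the Hilbert scheme of $V$.

By the Godeaux--Serre construction \cite[Proposition 6.6]{AH}, there is a smooth projective variety $B$ with an $(i+1)$-connected map to $K(G,1)\times K(\Z,2)$. Let $\widetilde B\to B$ be the associated $G$-cover, and put
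$$X=(\widetilde B\times V)/G.$$
This is smooth and projective. Let $g$ be the arithmetic genus of $C$, and let $\alpha$ be the class of $C$ in a fiber of $X\to B$.

Every stable map of class $\alpha$ lands in a fiber of $X\to B$, since it has degree $0$ against the pullback of an ample class. A stable map close to an embedding is an embedding, and $C$ is rigid in $V$. Hence the family $(\widetilde B\times C)/G\to B$ identifies $B$ topologically with a connected component of $\bM_{g,0}(X,\alpha)$. The maps in this component have no automorphisms.

It follows that $H_i(B_\bullet,R)$ is a summand of $H_i(\bM_{g,\bullet}(X,\alpha),R)$, for the stack and for its coarse space. Since $B_n=(\widetilde B\times C[n])/G$, the connectivity assumption shows that $H_i(B_\bullet,R)$ surjects onto $H_i^G(C[\bullet],R)$. This completes the proof.
\end{proof}

\end{document}
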